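\documentclass[11pt]{article}
\usepackage[scale=0.8]{geometry}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof for equitable tree colouring of large graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \emph{equitable tree $k$-colouring} of a graph is a partition of its vertices into $k$ sets which induce forests and whose sizes differ by at most one.
Gao, Lo, and Shan proved that an $n$-vertex graph with maximum degree at most $\Delta$ has such a colouring whenever $k \ge (\Delta+2)/2$ and $n \ge 3\Delta^4$.

We give a self-contained proof of this theorem, consisting of two short lemmas and one edge count.
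The proof needs only $n \ge \Delta^4$.
It also gives equitable colourings with $d$-degenerate classes whenever $k \ge (\Delta+2)/(d+1)$, which for large graphs is within one colour of a conjecture of Zhang and Zhang.
\end{abstract}

\section{Introduction}\label{sec:introduction}

For $k \in \mathbb{N}$, write $[k]=\{1,\ldots,k\}$.
We regard a \emph{$k$-colouring} of a graph $G$ as a partition of $V(G)$ into $k$ possibly empty \emph{colour classes}.
It is \emph{equitable} if no class has two or more vertices more than another.
Answering a question of Erd\H{o}s, Hajnal and Szemer\'edi~\cite{HS1970} showed that $G$ has an equitable $k$-colouring with independent classes for every $k \ge \Delta(G)+1$.
Shorter proofs are due to Kierstead and Kostochka~\cite{KK2008}, to Kierstead, Kostochka, Mydlarz, and Szemer\'edi~\cite{KKMS2010}, and most recently to DeBiasio~\cite{D2026}.

In a \emph{tree $k$-colouring}, the classes are only required to induce forests.
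Such colourings go back to Chartrand, Kronk, and Wall~\cite{CKW1968}.
Wu, Zhang, and Li predicted that this relaxation halves the number of colours in the Hajnal--Szemer\'edi theorem.

\begin{conj}[Wu, Zhang, and Li~\cite{WZL2013}]\label{conj:tree}
If $G$ is a graph and $k \ge (\Delta(G)+1)/2$ is an integer, then $G$ has an equitable tree $k$-colouring.
\end{conj}

Early work dealt with special families, such as $5$-degenerate graphs~\cite{CGSWW2017} and graphs whose maximum degree is large compared with their degeneracy~\cite{ZNLL2021}.
The following theorem covers all large graphs.

\begin{thm}[Gao, Lo, and Shan~\cite{GLS2026}]\label{thm:tree}
Let $\Delta,k,n \in \mathbb{N}$, and let $G$ be an $n$-vertex graph with $\Delta(G) \le \Delta$.
If $k \ge (\Delta+2)/2$ and $n \ge 3\Delta^4$, then $G$ has an equitable tree $k$-colouring.
\end{thm}

Conjecture~\ref{conj:tree} has since been proved in full by Niu and Zhang~\cite{NZ2026} and by Gao and Shan~\cite{GS2026}, so their papers also contain proofs of Theorem~\ref{thm:tree}.
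All three proofs are inductive.
Each isolates a family of terminal colour classes, bounds its size by a counting argument, and then analyses in detail the vertices with few neighbours in one selected class.
Our purpose is to prove Theorem~\ref{thm:tree} without any of these steps.
We use no earlier result, not even the Hajnal--Szemer\'edi theorem.
We do not reprove Conjecture~\ref{conj:tree}.

The argument is no longer in the following more general setting.
A graph is \emph{$d$-degenerate} if it has no non-empty subgraph of minimum degree at least $d+1$, and a colouring is \emph{$d$-degenerate} if each class induces such a graph.
Tree colourings are the case $d=1$.

\begin{conj}[Zhang and Zhang~\cite{ZZ2021}]\label{conj:degenerate}
If $G$ is a graph, and $d \ge 0$ and $k \ge (\Delta(G)+1)/(d+1)$ are integers, then $G$ has an equitable $d$-degenerate $k$-colouring.
\end{conj}

For $d \ge 1$, Gao, Lo, and Shan~\cite{GLS2026} showed that $k \ge \Delta(G)/d+1$ suffices.
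They also explained why their proof of Theorem~\ref{thm:tree} does not extend to $d \ge 2$, and left open whether Conjecture~\ref{conj:degenerate} holds up to an additive constant.
We show that it does for large graphs.
Theorem~\ref{thm:tree} follows by taking $d=1$.

\begin{thm}\label{thm:large}
Let $\Delta,d,k,n \in \mathbb{N}$, and let $G$ be an $n$-vertex graph with $\Delta(G) \le \Delta$.
If $k \ge (\Delta+2)/(d+1)$ and $n \ge \Delta^4$, then $G$ has an equitable $d$-degenerate $k$-colouring.
\end{thm}

This is the conjectured number of colours unless $d+1$ divides $\Delta+1$, and one more in that case.
A few further lines recover the other theorem of~\cite{GLS2026}, with one colour fewer.

\begin{thm}\label{thm:all}
Let $\Delta,d,k \in \mathbb{N}$, and let $G$ be a graph with $\Delta(G) \le \Delta$.
If $k \ge \Delta/d$, then $G$ has an equitable $d$-degenerate $k$-colouring.
\end{thm}

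Several of our ingredients are borrowed.
Shifting vertices along paths in a digraph of colour classes, and counting the edges between one class and the vertices that cannot enter it, come from~\cite{KK2008,KKMS2010}.
Minimising the number of edges inside classes is the method of Lov\'asz~\cite{L1966}.
Shifting vertices around a directed cycle appears in~\cite[Lemma~2.4(e)]{GLS2026} and again in~\cite{GS2026,NZ2026}, and the order of $G$ is also used in~\cite{GLS2026} to find vertices that are far apart.
The new idea is to attach a trial vertex to many classes \emph{at the same time}.
If none of these classes can accept its trial vertex, then each has a vertex to pass on to another, and so there is always a cycle to shift around.

\subsection{Structure of the paper}

Section~\ref{sec:property} contains the two lemmas.
We deduce Theorem~\ref{thm:all} in Section~\ref{sec:degenerate}, and Theorems~\ref{thm:tree} and~\ref{thm:large} in Section~\ref{sec:tree}.
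Section~\ref{sec:tree} does not depend on Section~\ref{sec:degenerate}.

\subsection{Notation}

Graphs are finite and simple, and $\mathbb{N}$ is the set of positive integers.
For a vertex $v$ and a vertex set $S$ of $G$, we write $d_G(v,S)$ for the number of neighbours of $v$ in $S$, and $e(S)$ for the number of edges inside $S$.
We abbreviate $S\cup\{v\}$ to $S+v$ and $S\setminus\{v\}$ to $S-v$, and $u \sim v$ means that $uv$ is an edge.
We call $S$ \emph{$d$-degenerate} if the subgraph it induces is.
Subsets of such a set $S$ are $d$-degenerate, and so is $S+v$ whenever $d_G(v,S) \le d$.

\section{Properties of an extremal partial colouring}\label{sec:property}

Throughout this section, $G$ is an $n$-vertex graph with $\Delta(G) \le \Delta$ that has no equitable $d$-degenerate $k$-colouring.
A \emph{partial colouring} is a list of $k$ pairwise disjoint $d$-degenerate sets.
Given pairwise disjoint $d$-degenerate sets $V_1,\ldots,V_a$, a \emph{rearrangement} of them is a partition of their union into $d$-degenerate sets $U_1,\ldots,U_a$ with $|U_i|=|V_i|$ for all $i \in [a]$.

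We first find some classes, and a large set of vertices that cannot enter them however they are rearranged.

\begin{lem}\label{lem:blocked}
There exist integers $s \ge \lfloor n/k \rfloor$, $a \in [k]$ and $b=k-a$, and pairwise disjoint sets $V_1,\ldots,V_a,B \subseteq V(G)$, such that each $V_i$ is $d$-degenerate, $|V_i| \le s$, $|B|=bs+1$, and
\begin{equation}\label{eqn:blocked}
\text{$U_i+x$ is not $d$-degenerate}
\end{equation}
for every rearrangement $U_1,\ldots,U_a$ of $V_1,\ldots,V_a$, every $i \in [a]$ and every $x \in B$.
\end{lem}

\begin{proof}
Let $q=\lfloor n/k \rfloor$.
If some partial colouring has all classes of size $q$, set $s=q+1$ and call a partial colouring \emph{admissible} if its class sizes lie in $\{q,q+1\}$.
Otherwise, set $s=q$ and call it \emph{admissible} if its class sizes are at most $q$.
Either way, admissible colourings exist.
Each has a class of size less than $s$ and an uncoloured vertex, because $kq \le n<k(q+1)$ and $G$ has no equitable $d$-degenerate $k$-colouring.

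Consider an admissible colouring $V_1,\ldots,V_k$ and an uncoloured vertex $v$, and put $V_0=\{v\}$.
Form a digraph on $\{0\}\cup[k]$, with an arc from $i$ to $j \in [k]\setminus\{i\}$ if $V_j+u$ is $d$-degenerate for some $u \in V_i$.
A colour $j \in [k]$ is \emph{reachable} if there is a directed path from $0$ to $j$.
Choose the colouring and $v$ to maximise first the number of coloured vertices, and then the number of reachable colours.

If $j$ is reachable, take a path from $0$ to $j$ and, for each of its arcs, move the corresponding vertex $u$ to the next class.
This gives a partial colouring in which class $j$ has grown by one and the other class sizes are unchanged.
By the first maximality, $|V_j|=s$.
Hence some colour is not reachable, and we relabel so that the colours that are not reachable are $1,\ldots,a$.
The set $B=V_0\cup V_{a+1}\cup\cdots\cup V_k$ then has size $bs+1$.

Now replace $V_1,\ldots,V_a$ by a rearrangement $U_1,\ldots,U_a$.
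The colouring stays admissible and colours the same vertices.
The colours $a+1,\ldots,k$ stay reachable, since the paths to them involve only classes inside $B$.
If $U_i+x$ were $d$-degenerate for some $x \in B$, then $i$ would now be reachable too, contradicting the second maximality.
\end{proof}

Fix the objects given by Lemma~\ref{lem:blocked}, and let $A=V_1\cup\cdots\cup V_a$.
By~\eqref{eqn:blocked}, each $x \in B$ has at least $d+1$ neighbours in each $V_i$.
Counting the edges at one such $x$, and then the edges between $B$ and $V_1$, gives $(d+1)a \le \Delta$ and $(d+1)(bs+1) \le \Delta s$.
Thus
\begin{equation}\label{eqn:ab}
a,b \le \frac{\Delta}{d+1}.
\end{equation}

The next lemma is the heart of the proof.
It treats $x_i$ as a trial member of the $i$-th class.

\begin{lem}\label{lem:rotation}
Let $x_1,\ldots,x_a \in B$, not necessarily distinct.
Call $w \in A$ \emph{loose} if
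\[
d_G(w,A)+|\{j \in [a] \colon w \sim x_j\}|<(d+1)a.
\]
Then, for some $i \in [a]$, the vertex $x_i$ has at least $d+1$ neighbours in $V_i$ that are not loose.
\end{lem}

\begin{proof}
Suppose not.
Among the rearrangements $U_1,\ldots,U_a$ in which only loose vertices have changed class, choose one that minimises $\sum_{i \in [a]} e(U_i+x_i)$.

Let $i \in [a]$.
By~\eqref{eqn:blocked}, $U_i+x_i$ spans a non-empty subgraph of minimum degree at least $d+1$.
This subgraph contains $x_i$, as $U_i$ is $d$-degenerate.
At most $d$ neighbours of $x_i$ in $U_i$ are not loose, so the subgraph contains a loose vertex $w_i \in U_i$.
In particular,
\[
d_G(w_i,U_i+x_i) \ge d+1.
\]
Looseness says that $\sum_{j \in [a]} d_G(w_i,U_j+x_j)<(d+1)a$.
Hence there is $f(i) \in [a]$, necessarily different from $i$, with
\[
d_G(w_i,U_{f(i)}+x_{f(i)}) \le d.
\]

Like every map of a finite set to itself, $f$ has a cycle.
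For all $i$ on this cycle, simultaneously move $w_i$ to class $f(i)$.
Writing $j=f(i)$, the class $U_j$ becomes $U_j-w_j+w_i$.
This set has the same size as $U_j$, and it is $d$-degenerate because $d_G(w_i,U_j) \le d$.
Moreover, $U_j+x_j$ loses at least $d+1$ edges with $w_j$ and gains at most $d$ edges with $w_i$.
Only loose vertices have moved, so this contradicts the choice of $U_1,\ldots,U_a$.
\end{proof}

\section{Equitable $d$-degenerate colourings}\label{sec:degenerate}

When $k \ge \Delta/d$, the trial vertices can be chosen independently of one another.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Suppose that $G$ is a counterexample, and adopt the notation of Section~\ref{sec:property}.
Let $L$ be the set of vertices of $A$ with at most $(d+1)b$ neighbours in $B$.
For each $i \in [a]$, there are at most $(d+1)bs<(d+1)|B|$ edges between $L\cap V_i$ and $B$, so some $x_i \in B$ has at most $d$ neighbours in $L\cap V_i$.
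Every $w \in A\setminus L$ is loose, since
\[
d_G(w,A)+a<dk-(d+1)b+a=(d+1)a-b.
\]
This contradicts Lemma~\ref{lem:rotation}.
\end{proof}

\section{Equitable tree colourings}\label{sec:tree}

We first describe the idea for forests, where $\Delta \le 2a+2b-2$.
A vertex of $A$ with at least $2b$ neighbours in $B$ has at most $2a-2$ neighbours in $A$, so it is loose provided that it is adjacent to at most one trial vertex.
The other vertices of $A$ send few edges to $B$, and this leaves more than $s/2$ suitable trial vertices for each class.
As $s$ is large, we can pick them with disjoint neighbourhoods.
We give the details for all $d$ at once.

\begin{proof}[Proof of Theorems~\ref{thm:tree} and~\ref{thm:large}]
It suffices to prove Theorem~\ref{thm:large}.
Suppose that $G$ is a counterexample, and adopt the notation of Section~\ref{sec:property}.
By~\eqref{eqn:ab}, we have $a<k$, so $b \ge 1$.
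Also by~\eqref{eqn:ab}, we have $k=a+b \le \Delta$, so $s \ge \lfloor n/k \rfloor \ge \Delta^3$.

Let $L$ be the set of vertices of $A$ with at most $(d+1)b-1$ neighbours in $B$.
For $i \in [a]$, let $X_i$ be the set of vertices of $B$ with at most $d$ neighbours in $L\cap V_i$.
Counting the edges between $L\cap V_i$ and $B$ gives $(d+1)|B\setminus X_i| \le ((d+1)b-1)s$.
Since $|B|=bs+1$, it follows that
\[
|X_i|>\frac{s}{d+1} \ge \frac{\Delta^3}{d+1} \overset{\eqref{eqn:ab}}{\ge} a\Delta^2.
\]
A vertex has a common neighbour with at most $\Delta^2$ vertices, counting itself.
We can therefore choose $x_1 \in X_1,\ldots,x_a \in X_a$ one after another so that their neighbourhoods are pairwise disjoint.
Then every $w \in A\setminus L$ is loose, since
\[
d_G(w,A)+|\{j \in [a] \colon w \sim x_j\}| \le \Delta-(d+1)b+1 \le (d+1)k-2-(d+1)b+1=(d+1)a-1.
\]
So each $x_i$ has at most $d$ neighbours in $V_i$ that are not loose, contradicting Lemma~\ref{lem:rotation}.
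\end{proof}

We close by indicating why the argument stops short of Conjecture~\ref{conj:degenerate}.
If $\Delta=(d+1)k-1$, then the threshold defining $L$ has to be raised by one.
The edge count then guarantees only that each $X_i$ is non-empty, which is not enough to choose the trial vertices far apart.
A stronger assumption on $n$ cannot help here.
In any $d$-degenerate $k$-colouring, a copy of $K_{(d+1)k}$ has exactly $d+1$ vertices of each colour, so adding disjoint copies of it to a counterexample would give arbitrarily large counterexamples.

\end{document}
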